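\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\op}{{\rm op}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}\ }
\title{Sharp Dimensional Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
I replace the rule of generalized dimensional analysis by one that can be proved. It has one new parameter, and it bounds every term in the tree-level effective Lagrangian of Goldstone bosons coupled to any number of massive particles of spin at most one. The old rule is a special case. It fails in general, by powers that I determine, but it holds to all orders in every linear moose and every five-dimensional Yang--Mills model with a mass gap.
\end{abstract}

Anyone who truncates an effective Lagrangian needs to know how large the omitted terms can be. For Goldstone bosons the standard answer is naive dimensional analysis~\cite{nda}, in the general form due to Georgi~\cite{gda}. It assigns to each term $f^2\Lambda^2$, times $1/f$ per strongly interacting field, times a power of $\Lambda$. Here $f$ is the decay constant and $\Lambda$ is the mass of the lightest massive state. Later versions organize such estimates by counting loops~\cite{counting}, or by assuming one scale and one coupling~\cite{silh}. Part of the rule has since been derived. Dispersion relations bound four-point coefficients~\cite{four}, and positivity constrains certain five- and six-point coefficients~\cite{multi,nuggets}. I know of no result that bounds all the terms. In this note I prove such a bound, and show that it requires a change in the rule.

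I will work at tree level, the approximation appropriate to mesons at large $N_c$, and with particles of spin at most one. The class contains all renormalizable theories whose only massless particles are Goldstone bosons and fermions. It also contains the moose and Yang--Mills models commonly used to imitate QCD. The symmetry breaking pattern, the representations and the number of massive states are arbitrary. I leave out external gauge fields and explicit symmetry breaking.

After stating and proving the rule, I give an example that saturates it, and then identify theories in which the old rule survives. At the end I turn to the dependence on colors and flavors.

The new parameter is needed because $1/f$ has two jobs in the old rule. It is the amplitude for emitting a Goldstone boson, and it also sets the couplings of the massive states to one another. I will keep $f$ for the first job and use $f_*\le f$ for the second. Thus $\Lambda/f_*$ is the largest coupling in the theory. Let $r=f/f_*$. To bound any term other than the Goldstone kinetic term,
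\begin{equation}\parbox{.8\hsize}{
\begin{enumerate}
\item start from $f_*^2\Lambda^2$;
\item divide by $\sqrt{ff_*}$ for each Goldstone field, and by $f_*$ for each other field;
\item make up the dimension with powers of $\Lambda$.
\end{enumerate}}\label{rule}
\end{equation}
If the number of Goldstone fields is odd, one of them gets only $1/f$. For $n$ Goldstone fields and $m$ others, this is the old estimate multiplied by
\begin{equation}
r^\nu,\qquad \nu=\lfloor n/2\rfloor+m-2 .\label{nu}
\end{equation}
At $r=1$ the two rules coincide. They also coincide for four Goldstone bosons at any $r$, so the four-point bounds cannot detect the difference. Using the largest coupling for every field would instead give $r^{n+m-2}$, which is too large by $r^{\lceil n/2\rceil}$.

To make this precise, take real scalars $\Phi$, Weyl fermions $\psi$ and gauge fields in a compact Lie algebra $\fg$, with
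\begin{equation}
{\cal L}=-\tfrac14|G_{\mu\nu}|^2+\tfrac12|D_\mu\Phi|^2-V(\Phi)
+i\psi^\dagger\bar\sigma^\mu D_\mu\psi-\tfrac12\big(\psi{\cal M}(\Phi)\psi+{\rm h.c.}\big).
\label{uv}
\end{equation}
The gauge couplings are absorbed in the inner product on $\fg$. The matrix ${\cal M}$ is affine in $\Phi$, and $V$ is analytic near the vacuum $v$. A compact global group $K$, with algebra $\fk$, commutes with the gauge group and is broken to $H$. All bosons other than the Goldstone bosons are massive, and $\Lambda$ is the smallest nonzero mass.

For $x\in\fk$, let $\hat x$ be $x$ plus the element of $\fg$ that makes $\hat xv$ orthogonal to $\fg v$. This element is unique because no gauge boson is massless. The unbroken algebra is $\fh=\{x:\hat xv=0\}$. On an invariant complement $\fm$, use the norm $|x|=|\hat xv|$.

In unitary gauge $\Phi=\xi(v+\phi)$, where $\xi\in K$ contains the Goldstone fields and $\phi\perp(\fk+\fg)v$. As usual~\cite{ccwz}, write $\xi^{-1}\partial_\mu\xi=\Gamma_\mu+u_\mu$, with $\Gamma_\mu\in\fh$ and $u_\mu\in\fm$. Then $u_\mu=\partial_\mu\pi+\cdots$ is canonically normalized. Rotate $\xi$ out of all the fields and shift the gauge field, so that
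\begin{equation}
D_\mu=\nabla_\mu+\hat u_\mu+a_\mu,\qquad \nabla_\mu=\partial_\mu+\hat\Gamma_\mu,\qquad a_\mu\in\fg .
\end{equation}
The integer $n$ in (\ref{nu}) counts factors of $u_\mu$. The additional pions inside $u_\mu$ and $\nabla_\mu$ are fixed by symmetry. Nonlinear sigma fields are included by freezing some or all of the $\phi$ at zero.

Let $X$ stand for $a$, $\phi$ or $\psi$, and let $M$ be its mass matrix. Besides the canonical norm $|X|$, I will use
\begin{equation}
\|X\|=|MX|\ \ \mbox{(bosons)},\qquad \|X\|=|M^{1/2}X|\ \ \mbox{(fermions)},
\end{equation}
with zero fermion masses replaced by $\Lambda$. In particular $\|a\|=|av|$. Expand $V(v+\phi)$ in symmetric $k$-linear forms $V_k$. Then $f\ge f_*$ are any numbers such that
\begin{gather}
|\hat x|_\op\le\frac{|x|}{f}\qquad(x\in\fm),\label{deff}\\
|a|_\op\le\frac{\|a\|}{f_*},\qquad
|{\cal M}(v+\phi)-{\cal M}(v)|_\op\le\frac{\|\phi\|}{f_*},\label{defs}\\
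|V_k(\phi_1,\ldots,\phi_k)|\le(f_*\Lambda)^{2-k}\,\|\phi_1\|\cdots\|\phi_k\|\qquad(k\ge3).\label{defv}
\end{gather}
The operator norms of $\hat x$ and $a$ refer to their action on the scalars, the fermions and $\fg$. Such numbers exist for every theory (\ref{uv}). The best $f$ is the decay constant divided by the largest broken charge.

A term is a Lorentz-invariant monomial contracted with a tensor in the internal indices. Its {\it size} is the largest absolute value of that tensor on unit vectors. I allow a derivative to act on a product of fields. Distributing $p$ derivatives over $n+m$ fields costs at most a further factor $(n+m)^p$.

\hd{Theorem 1.} {\it Integrate out the massive fields at tree level, retaining if desired any $H$-invariant set of mass eigenstates below $3\Lambda$. Apart from $\frac12|u_\mu|^2$, consider all terms with $n$ factors of $u$, with $p$ derivatives $\nabla$, and with $m$ other fields of which $m_F$ are fermions. The sum of their sizes is at most
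\begin{equation}
C^{\,n+m+p}\;r^{\nu}\,f^{\,2-n-m}\,\Lambda^{\,2-n-p-m_F/2}.\label{bound}
\end{equation}
The constant $C$ is a pure number, independent of the groups, the representations, the couplings and the number of fields.}

\medskip
Where does the square root in (\ref{rule}) come from? A massive field can be made from Goldstone bosons alone only if there are at least two of them. The pair makes it with amplitude $1/f$, and attaching it to the rest of a diagram costs at most $1/f_*$. Thus two Goldstone bosons share $1/(ff_*)$. The proof consists of checking that nothing does better, and that sums over intermediate states do no harm.

\hd{Proof.} Set $\Lambda=1$, so that $|X|\le\|X\|$. Use the mass terms of the fields being integrated out as the free Lagrangian, and treat everything else except $\frac12|u|^2$ as vertices. I first show that a vertex with $q$ factors of $u$ and $k$ factors of $X$, with $X$ measured by $\|\cdot\|$, has norm at most a numerical constant times
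\begin{equation}
f^{\,2-q-k}\,r^{\lfloor q/2\rfloor+k-2}.\label{vertex}
\end{equation}
For the potential and the fermion terms, this follows directly from (\ref{deff})--(\ref{defv}).

In the scalar kinetic term,
\begin{equation}
D\Phi=\hat uv+av+(\nabla\phi+\hat u\phi+a\phi).
\end{equation}
The vectors $\hat uv$, $av$ and $\nabla\phi$ are mutually orthogonal, so there is no quadratic mixing. The square of the bracket obeys (\ref{vertex}), since each $\hat u$ costs $1/f$ and each $a$ costs $1/f_*$. So do $\langle\hat uv,\hat u\phi\rangle$ and $\langle av,\hat u\phi\rangle$, of norm at most $1/f$, and $\langle av,a\phi\rangle$, of norm at most $1/f_*$.

The remaining vertex is $\langle\hat uv,a\phi\rangle$. It appears to cost $1/f_*$, which would violate (\ref{vertex}). But the generators are antisymmetric, $[a,\hat u]$ lies in $\fg$, and $\phi\perp\fg v$. Therefore
\begin{equation}
\langle\hat uv,a\phi\rangle=-\langle a\hat uv,\phi\rangle=-\langle\hat uav,\phi\rangle=\langle av,\hat u\phi\rangle ,
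\end{equation}
and the true cost is $1/f$.

For the gauge kinetic term, define $B(x,y)=[\hat x,\hat y]-\widehat{[x,y]}\in\fg$. By the definition of the hat, $B(x,y)v$ is the orthogonal projection of $[\hat x,\hat y]v$ on $\fg v$. If $x\in\fh$, then $\hat x$ annihilates $v$ and preserves $\fg v$ and its orthogonal complement, so $B=0$. If $x,y\in\fm$, then
\begin{equation}
|B(x,y)|\le\|B(x,y)\|\le|\hat x\hat yv|+|\hat y\hat xv|\le 2|x||y|/f .\label{B}
\end{equation}
Because $\Gamma+u$ is a flat connection,
\begin{equation}
G_{\mu\nu}=B(u_\mu,u_\nu)+(\nabla_\mu a_\nu-\nabla_\nu a_\mu)
+\big([\hat u_\mu,a_\nu]+[a_\mu,\hat u_\nu]\big)+[a_\mu,a_\nu].\label{G}
\end{equation}
Up to factors of two, the four pieces have norms at most $1/f$, $1$, $1/f$ and $r/f$. In each case this is $f^{1-q-k}r^{\lfloor q/2\rfloor+k-1}$. The Cauchy--Schwarz inequality now gives (\ref{vertex}) for the product of any two pieces.

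Next consider a tree diagram. In a basis orthonormal for $\|\cdot\|$, each propagator is the unit matrix in the internal indices, up to a phase. Put unit vectors on the external legs. A vertex at the end of a branch then defines a vector whose length is at most the norm of that vertex. Insert this vector into the neighboring vertex and repeat. It follows that the size of the tree is at most the product of the norms of its vertices, however many states run along each line. A retained leg costs an extra factor of at most 3. Allowing complex vectors costs at most a factor of 2 per leg.

Label the vertices by $i$. On a tree,
\begin{equation}
\sum_i(k_i-2)=m-2,\qquad\sum_iq_i=n,\qquad\sum_i\lfloor q_i/2\rfloor\le\lfloor n/2\rfloor .
\end{equation}
Since $r\ge1$, the product of the factors (\ref{vertex}) is at most $f^{2-n-m}r^\nu$.

It remains to sum the numerical factors over trees. Strip (\ref{vertex}) from each vertex, keeping its numerical constant. Replace every $u$, $\nabla$ and retained field by a variable $t$, and every integrated field by a variable $z$. The vertices then add up to a fixed series $P(t,z)$ with nonnegative coefficients. It converges near the origin, because it is a polynomial plus a geometric series from the $V_k$. Also $P(0,z)=O(z^3)$, because the mass terms of the integrated fields are not vertices.

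The iterative solution of the field equations is majorized term by term by that of $z=\partial_zP(t,z)$. By the implicit function theorem, $z(t)$ is analytic near $t=0$. The effective Lagrangian is majorized by $P(t,z(t))$ plus a constant times $z(t)^2$, and the coefficient of $t^{n+m+p}$ in this function is at most $C^{n+m+p}$. Restoring $\Lambda$ gives (\ref{bound}).~$\Box$

\medskip
The powers of $r$ are really there. Take a complex $N_f\times N_f$ matrix $\Sigma$ in the bifundamental of $U(N_f)_L\times U(N_f)_R$, and Hermitian matrices $s$ and $\chi$ in the adjoint of $U(N_f)_R$. Use the kinetic term $\tr[\,|\partial\Sigma|^2+\frac12(\partial s)^2+\frac12(\partial\chi)^2]$ and the potential
\begin{equation}
\begin{split}
V=\tr\Big[&\frac{\mu^2}{F^2}\big(\Sigma^\dagger\Sigma-F^2-Fs\big)^2+\frac{\mu^2}{2}\big(s^2+3\chi^2\big)\\
&+\frac{g\mu}{3}(s+\chi)^3+\frac{g^2}{12}(s+\chi)^4\Big],
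\end{split}\label{model}
\end{equation}
with $g\ge\mu/F$. We have $\tr(s^2+3\chi^2)\ge\frac34\tr(s+\chi)^2$, and $\frac38+\frac x3+\frac{x^2}{12}>0$ for all real $x$. So the absolute minimum is at $\Sigma=F$, $s=\chi=0$, up to symmetry.

The nonzero squared masses are $3\mu^2$ for $\chi$ and $\frac12(7\pm\sqrt{33})\mu^2$ for the others. All of the masses lie below $4\Lambda$, so this is a theory with a single mass scale. Conditions (\ref{deff})--(\ref{defv}) hold with $f=\sqrt2F$ and with $f_*$ a numerical multiple of $\mu/g$. Thus $r$ is proportional to $gF/\mu$.

Retain $\chi$, and let the fields differ from the vacuum only in their $11$ entries. Put $\Sigma_{11}=\sqrt\rho\,e^{i\pi/(\sqrt2F)}$, where $\pi$ is the Goldstone field, and take $\partial\pi$ and $\chi$ constant. The equation for $\rho$ is linear. The equation for $x=g(s+\chi)/\mu$ is then
\begin{equation}
(1+x)^3=1+3(y+\tau),\qquad y=\frac{g(\partial\pi)^2}{2F\mu^3},\qquad\tau=\frac{g\chi}{\mu}.
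\end{equation}
Substituting back gives
\begin{equation}
\begin{split}
{\cal L}_{\rm eff}={}&\frac{(\partial\pi)^2}{2}+\frac{(\partial\pi)^4}{16F^2\mu^2}\\
&+\frac{\mu^4}{g^2}\left[\frac{\big(1+3(y+\tau)\big)^{4/3}-1}{4}-y-\tau-y\tau-2\tau^2\right].
\end{split}\label{exact}
\end{equation}
Every monomial $y^{n/2}\tau^m$ of degree three or more appears with a nonzero coefficient, and scales exactly as in (\ref{rule}). Hence {\it whenever $n$ is even and $\nu>0$, the exponent $\nu$ cannot be lowered.} The branch point in (\ref{exact}) also shows that the expansion in $\partial\pi$ can fail already at $\Lambda\sqrt{ff_*}$, rather than at $\Lambda f$.

The enhancement is visible on shell. The coefficient of $(\partial\pi)^6$ is $-g/(24F^3\mu^5)$, of order $r/(f\Lambda)^4$. The only other contribution to the six-$\pi$ amplitude at this order in momenta is Goldstone exchange between two $(\partial\pi)^4$ vertices, which does not depend on $g$. The model is renormalizable, and for any $r$ it can be made arbitrarily weakly coupled by taking $g\to0$ at fixed $gF$. So no positivity argument that is valid for such theories can bound the six-point amplitude by $f$ and $\Lambda$ alone.

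It is well known that eliminating a scalar in this way is a Legendre transform~\cite{legendre}. The three-scalar graph responsible for the enhancement is also the one that the six-point bounds of \cite{nuggets} are designed to avoid. The new point is that, by Theorem 1, no other mechanism in (\ref{uv}) gives a higher power of $r$.

When does the old rule hold? Consider a moose, by which I mean any finite connected graph with a $U(N_f)$ at each site. The groups at two sites $L$ and $R$ are global, and the rest are gauged with arbitrary couplings $g_i$. Each link carries a bifundamental with vacuum value proportional to the unit matrix, and all the $\phi$ are frozen. Fermions in the fundamental or antifundamental may be placed at any sites, with arbitrary invariant mass terms. With the trace norm $|a_i|^2=\tr a_i^\dagger a_i$ on matrices,
\begin{equation}
|a|^2=\sum_i\frac{|a_i|^2}{g_i^2},\qquad\|a\|^2=\sum_{\rm links}f_{ij}^2\,|a_i-a_j|^2,\qquad a_L=a_R=0 .
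\end{equation}
Regard the link constants $f_{ij}^2$ as conductances~\cite{doyle}. Let $h_i$ be the voltage when $h_L=0$ and $h_R=1$, and let $f^2$ be the total conductance between $L$ and $R$. This $f$ is the usual decay constant, in the normalization $f=\sqrt2\times92$ MeV for QCD. Let $R_i$ be the resistance from site $i$ to $L$ and $R$ joined together.

\hd{Theorem 2.} {\it In any moose, Theorem 1 holds with $r^2=\max(1,\,4f^2\max_iR_i)$. In a chain running from $L$ to $R$, $r=1$. The old rule then bounds every term, including those with vector mesons and fermions, whatever the couplings and the length of the chain.}

\hd{Proof.} The broken generator $x=(-\theta/2,\theta/2)$ has $\hat x_i=(h_i-\frac12)\theta$ and $|x|=f|\theta|$. The maximum principle gives $0\le h_i\le1$. So $|\hat x|_\op\le|\theta|$, which is (\ref{deff}). The least power dissipated with unit voltage at $i$ and both ends grounded is $1/R_i$, so $|a_i|^2\le R_i\|a\|^2$. Together with $|a|_\op\le2\max_i|a_i|$, this gives (\ref{defs}). In a chain, site $i$ sees resistances $h_i/f^2$ and $(1-h_i)/f^2$ in parallel. Thus $R_i=h_i(1-h_i)/f^2\le1/(4f^2)$.~$\Box$

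\medskip
The resistance condition is also necessary. For a massless fermion at site $i$, vector exchange produces a current-current term with coefficient $R_i/2$. This answers, for mooses, the question raised in \cite{gda} of whether fermions come with the same $f$ as bosons. Their scale is $R_i^{-1/2}$. On a chain it is at least $2f$, while on a side branch it can be as small as we please.

The same proof applies to a five-dimensional model~\cite{holo},
\begin{equation}
{\cal L}=\int dz\,\Big[-\tfrac14w_1(z)|G_{\mu\nu}|^2+\tfrac12w_2(z)|G_{\mu z}|^2\Big],\qquad\frac1{f^2}=\int\frac{dz}{w_2},\label{five}
\end{equation}
for any positive $w_1$ and $w_2$ with $f>0$ and a mass gap. In the gauge $A_z=0$, sums over sites and links become integrals. Inequality (\ref{B}) can be checked directly from
\begin{equation}
B=-h(1-h)[\theta,\theta'],\label{Bh}
\end{equation}
since $h(1-h)$ vanishes at both ends and varies no faster than $h$. The coefficients of these models have been computed through order $p^6$~\cite{p6}. Theorem 2 bounds them at every order, uniformly in the geometry.

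On a general moose $r$ can be enormous. Surprisingly, it drops out of the terms that contain only Goldstone bosons.

\hd{Theorem 3.} {\it In any moose, integrate out all the massive fields. The sum of the sizes of the interaction terms with $m=0$ and given $n$ and $p$ is at most
\begin{equation}
C^{\,n+p}\,n^{(n+p-4)/2}\,f^{\,2-n}\Lambda^{\,2-n-p},
\end{equation}
independently of the graph and its couplings.}

\hd{Proof.} Set $\Lambda=1$ and write $\hat u_i=(h_i-\frac12)\theta$, so that $|\theta|=|u|/f$. All the relevant vertices come from the square of (\ref{G}), with $B$ given by (\ref{Bh}). Each tree is the product of a sum over sites and a site-independent expression in commutators of $\theta$. The latter has size at most $C^{n+p}f^{-n}$, and the trees are counted as before. Each vertex contains four of the symbols $u$, $\nabla$ and $a$, so a tree has $I=(n+p-4)/2$ internal lines.

For functions on the gauged sites, let $|b|_q=(\sum_i|b_i|^q/g_i^2)^{1/q}$. Now take $b=h(1-h)$. It vanishes at $L$ and $R$, and its differences across links are no larger than those of $h$. The mass gap therefore gives $|b|_2\le f$. Since $|b_i|\le1$, we have $|b|_q^q\le f^2$ for all $q\ge2$. This settles the case $I=0$, where the sum over sites is $|b|_2^2$.

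Each internal line is $M^{-2}=\int_0^\infty e^{-tM^2}dt$. Because $M^2$ is a graph Laplacian with grounded ends, $e^{-tM^2}$ has nonnegative entries and row sums at most one. It is also self-adjoint. Its norm is thus at most 1 for $q=1$ and $q=\infty$, and at most $e^{-t}$ for $q=2$. By Riesz--Thorin interpolation, a standard device for such semigroups~\cite{davies}, its norm for general $q$ is at most $e^{-2t/\bar q}$, where $\bar q=\max(q,q/(q-1))$. So $M^{-2}$ has norm at most $\bar q/2$.

Suppose that the tree has $\ell\ge2$ end vertices. Each contains a factor $b$ and at least two $u$'s, so $\ell\le n/2$. All other explicit functions of $h$ are bounded by one. Choose one end vertex as the root. On a line with $j$ end vertices behind it, use $q=\ell/j$. Since $1\le j\le\ell-1$, this gives $\bar q\le\ell$. H\"older's inequality at each vertex now bounds the sum over sites by
\begin{equation}
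(\ell/2)^I\,|b|_\ell^\ell\le(n/4)^If^2 ,
\end{equation}
which proves the theorem.~$\Box$

\medskip
Thus strongly coupled vector mesons in a moose cannot do to the Goldstone terms what the scalar in (\ref{model}) does.

What about colors and flavors? None of the constants above depends on $N_f$. Nor does large-$N_c$ counting force $r$ to be of order one. In (\ref{model}) we can take $F\propto\sqrt{N_c}$ and $g\propto1/\sqrt{N_c}$, with any fixed $r$.

The number of colors does enter through the anomaly. Add to (\ref{five}) a Chern--Simons term of level $N_c$. Its $a$-independent part is the Wess--Zumino--Witten term~\cite{holo}. The rest is, up to a phase,
\begin{equation}
\frac{N_c}{8\pi^2}\int_0^1dt\int\tr\,a\wedge G_t\wedge G_t ,
\end{equation}
where $G_t$ is the five-dimensional curvature with $a$ replaced by $ta$. Each new vertex contains exactly one $z$ derivative. For that factor, use $\int|\partial_z\hat u|\,dz=|u|/f$ or $\int|\partial_za|\,dz\le\|a\|/f$. For the others, use the pointwise bounds in the proof of Theorem 2. The vertex then obeys (\ref{vertex}) with $r=1$ and an extra factor
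\begin{equation}
\zeta=\frac{N_c\Lambda^2}{(4\pi f)^2}.
\end{equation}
So the old rule holds to all orders as long as $\zeta$ stays bounded. Conversely, for $N_f\ge3$ the five-pion Wess--Zumino--Witten vertex is itself a numerical multiple of $\zeta/(f^3\Lambda^2)$. In these models, therefore, the old rule holds if and only if
\begin{equation}
\frac\Lambda f\lesssim\frac{4\pi}{\sqrt{N_c}} .
\end{equation}
This is the $N_c$ dependence proposed in \cite{gda}, obtained here as the condition for the rule to be valid.

For the dependence on $N_f$ I have only the usual estimate~\cite{flavors}, which is not a theorem. Each loop should cost about $N_f\Lambda^2/(4\pi f_*)^2$, and this would limit $r$ to roughly $4\pi f/(\sqrt{N_f}\,\Lambda)$. In real QCD that leaves little room for a large $r$, which may be why the old rule works so well there. In a more weakly coupled theory there is plenty of room.

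The main question left open is whether (\ref{rule}) extends to the infinite towers of higher spins in large-$N_c$ QCD. The argument that assembles vertices into trees does not depend much on spin. What is missing is a derivation of (\ref{vertex}) that does not start from a Lagrangian. One would also like to know whether something in a confining gauge theory plays the part of the resistance bound and keeps $r$ near one. The example (\ref{model}) shows that chiral symmetry, large-$N_c$ counting and the standard positivity conditions are not enough.

\end{document}
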